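\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Id}{\textup{Id}}
\newcommand{\Nak}{\textup{Nak}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\pd}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal $L^2$ Extensions by One Projection]{Optimal $L^2$ Extensions of Openness Type\\ by One Orthogonal Projection}
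\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the Xu--Zhou optimal $L^2$ extension theorem of openness type, for vector bundles and singular weights on weakly pseudoconvex K\"ahler manifolds. On a relatively compact domain, the extension is the weighted least-squares holomorphic approximation of an explicit cut-off of the given section. Its norm is controlled by H\"ormander's untwisted estimate and an identity between Hermitian forms in two variables. The proof needs no concavity, differential inequality or iteration.

The identity also adds a nonnegative remainder term to the optimal estimate. As an application, we describe the case of equality quantitatively.
\end{abstract}

\subjclass[2020]{32D15, 32A36, 32U05, 32W05}

\maketitle

\section{Introduction}

The theorem of Ohsawa--Takegoshi \cite{OT} extends holomorphic sections from a subvariety with control of the $L^2$ norm. Its optimal constant was found by B{\l}ocki \cite{Bl13} and Guan--Zhou \cite{GZ}. This article concerns the variant that Xu--Zhou \cite{XZ} call extension of \textbf{openness type}:
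\begin{quotation}
\itshape A holomorphic section is given on a sublevel set of a psh function. How small can the $L^2$ norm of a global holomorphic section be, if the two must agree modulo the multiplier ideal sheaf?
\end{quotation}
B{\l}ocki \cite{Bl14} answered this for the pluricomplex Green function of a bounded pseudoconvex domain. The general answer is the main theorem of \cite{XZ}.

\begin{theorem}[{\cite[Theorem 1.3]{XZ}}] \label{Thm:XZ}
Let $(E,h)$ be a Hermitian holomorphic vector bundle on a weakly pseudoconvex K\"ahler manifold $(\Omega,\omega)$. Consider quasi-psh functions $\varphi$ and $\psi<0$, and continuous real $(1,1)$-forms $\rho$ and $\gamma\geqslant0$, with
\[
\ddbar\varphi\geqslant\rho, \qquad \ddbar\psi\geqslant\gamma, \qquad
\sqrt{-1}\Theta(E,h)+(\gamma+\rho)\otimes\Id_E\geqslant_\Nak0.
\]
Fix $a>0$ and put $\Omega_a:=\{\psi<-a\}$. If $f\in\Gamma(\Omega_a,K_\Omega\otimes E)$ is holomorphic and $\int_{\Omega_a}|f|^2e^{-\varphi}<+\infty$, then some holomorphic $F\in\Gamma(\Omega,K_\Omega\otimes E)$ satisfies
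\begin{equation} \label{Eq:Ideal}
F|_{\Omega_a}-f\in\Gamma\big(\Omega_a,\calO(K_\Omega\otimes E)\otimes\calI(\varphi+\psi)\big)
\end{equation}
and
\begin{equation} \label{Eq:Opt}
\int_\Omega|F|^2e^{-\varphi}\leqslant e^a\int_{\Omega_a}|f|^2e^{-\varphi}.
\end{equation}
\end{theorem}

Here $\calI(\varphi+\psi)$ consists of the germs that are square integrable against $e^{-\varphi-\psi}$. Throughout, $n=\dim\Omega$. For an $E$-valued $(n,0)$-form $u$, the measure $|u|_{\omega,h}^2dV_\omega$ does not depend on $\omega$, and we abbreviate it to $|u|^2$ under an integral sign.

The earlier proofs reach the constant $e^a$ indirectly. In \cite{XZ}, a twisted $\dbar$-estimate gives the constant $e^a+1$. A second twisted estimate gives Guan's concavity \cite{Guan} for the minimal $L^2$ integrals on all the sublevel sets, and this removes the extra $1$. The simplest proof that we know of is in the sequel \cite{XZ2}, which also allows quasi-psh $\psi$ and gain functions; we do not treat those generalizations. That proof dispenses with concavity. It still needs a twisted existence theorem of Guan--Zhou type and a differential inequality for the minimal integrals, and it invokes the strong openness property.

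In more special settings there are other routes to optimal constants. B{\l}ocki \cite{Bl14} uses tensor powers, and Berndtsson--Lempert \cite{BL} use a one-parameter family of Bergman spaces (see also \cite{NW}). Recently Chen \cite{Chen26} gave a very short proof of sharp extension from a hyperplane, by iterating projections along a sequence of weights.

We work with the single level $a$ and obtain the constant in one step. The result is slightly stronger than Theorem \ref{Thm:XZ}.

\begin{theorem} \label{Thm:Main}
Under the hypotheses of Theorem \ref{Thm:XZ}, there is a holomorphic section $F\in\Gamma(\Omega,K_\Omega\otimes E)$ with
\begin{equation} \label{Eq:Main}
\int_\Omega|F|^2e^{-\varphi}+c_a\int_{\Omega_a}|F-f|^2e^{-\varphi-\psi}
\leqslant e^a\int_{\Omega_a}|f|^2e^{-\varphi},
\end{equation}
where $c_a:=\frac1a-\frac1{e^a-1}>0$.
\end{theorem}

Both \eqref{Eq:Ideal} and \eqref{Eq:Opt} are contained in \eqref{Eq:Main}.

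The proof runs as follows. On a relatively compact sublevel set $D$ of a psh exhaustion, let $F$ be the holomorphic section that minimizes
\[
\int_D\Big|F-\frac{(1-e^{\psi+a})_+}{1-e^\psi}\,f\Big|^2(e^{-\psi}-1)e^{-\varphi},
\qquad x_+:=\max\{x,0\}.
\]
Minimality makes a certain combination $w$ of $F$ and $f$ orthogonal to the holomorphic sections, for a weight $\varphi+\psi+\kappa(\psi)$ with $\kappa$ convex. H\"ormander's estimate then bounds the norm of $w$ by that of $\dbar w$. By a pointwise identity (Lemma \ref{Lemma:Identity}), this bound gives \eqref{Eq:Main} on $D$. Apart from basic facts such as Montel's theorem, we quote only two results: the Bochner--Kodaira--Nakano inequality and Demailly's smoothing of quasi-psh functions.

Several ingredients are borrowed. Carrying orthogonality from one weight to another is the device of Berndtsson--Charpentier \cite{BC}, which Chen \cite{Chen11} and B{\l}ocki \cite{Bl13} applied to extension problems. On $[-a,0)$, our $\kappa$ is the function $-\log(e^t-1-t)$ from \cite{Bl13}. The factor $(1-e^{\psi+a})_+$ appears in the proof of \cite[Theorem 3.1]{XZ}. What we add is the continuation of $\kappa$ to $t<-a$, the matching minimization problem, and the identity.

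Section \ref{Sec:Pre} puts H\"ormander's estimate in the form needed for singular weights. The argument there is a standard approximation, and for smooth data it serves only to smooth the auxiliary functions at $t=-a$. Section \ref{Sec:Main} proves Theorem \ref{Thm:Main}, and Section \ref{Sec:Equality} treats the case of equality.

\section{Preliminaries} \label{Sec:Pre}

We begin with the two quoted results.

\begin{theorem}[{see \cite[Th\'eor\`eme 9.1]{Dem82}}] \label{Thm:Smoothing}
Let $\varphi$ be quasi-psh on a K\"ahler manifold $(M,\omega)$, with $\ddbar\varphi\geqslant\rho$ for a continuous real $(1,1)$-form $\rho$, and let $D\Subset M$. On a neighborhood of $\overline D$ there are smooth functions $\varphi_\nu\searrow\varphi$ and uniformly bounded continuous functions $\lambda_\nu\geqslant0$ such that
\[
\ddbar\varphi_\nu\geqslant\rho-\lambda_\nu\omega \qquad\text{and}\qquad \lambda_\nu\to0 \text{ almost everywhere}.
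\]
\end{theorem}

One can also obtain this statement from the approximants of \cite[Theorem 2.3]{DPS}, which have poles, by taking a regularized maximum of the $\nu$-th approximant and $-\nu$.

\begin{theorem}[{see \cite[Chapter VIII, \S\S3--4]{DemBook}}] \label{Thm:BKN}
Let $(E,h)$ be a Hermitian holomorphic vector bundle on a complete K\"ahler manifold $(D,\omega)$ of dimension $n$. Suppose that
\[
\sqrt{-1}\Theta(E,h)\geqslant_\Nak(\sqrt{-1}\xi\wedge\bar\xi-\lambda\omega)\otimes\Id_E,
\]
where the $(1,0)$-form $\xi$ and the function $\lambda\geqslant0$ are bounded and continuous. Then, for every $E$-valued $L^2$ form $v$ of type $(n,0)$ and every $\dbar$-closed $(n,1)$-form $\beta\in\Dom\dbar^*$,
\[
|(\bar\xi\wedge v,\beta)|^2\leqslant\|v\|^2\big(\|\dbar^*\beta\|^2+\|\sqrt\lambda\,\beta\|^2\big).
\]
\end{theorem}

This is the Bochner--Kodaira--Nakano inequality combined with Cauchy--Schwarz, since $\langle[\sqrt{-1}\xi\wedge\bar\xi,\Lambda_\omega]\beta,\beta\rangle=|(\bar\xi\wedge)^*\beta|^2$ and $[\omega,\Lambda_\omega]\beta=\beta$.

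We write $\|\cdot\|_\Phi$ and $(\cdot,\cdot)_\Phi$ for the $L^2$ norm and inner product on $D$ with weight $e^{-\Phi}$. The next lemma says that the loss $\lambda_\nu$ disappears in the limit. Its proof follows the method of \cite[\S5]{Dem82}.

\begin{lemma} \label{Lemma:Limit}
Let $(D,\omega)$ be a complete K\"ahler manifold and $(E,h)$ a Hermitian holomorphic vector bundle on it. Let $\Phi_\nu$ be smooth functions converging almost everywhere to a finite function $\Phi$, with $\Phi\leqslant\Phi_\nu\leqslant C$. Suppose that
\[
\sqrt{-1}\Theta(E,he^{-\Phi_\nu})\geqslant_\Nak(\sqrt{-1}\xi_\nu\wedge\bar\xi_\nu-\lambda_\nu\omega)\otimes\Id_E,
\]
where each $\xi_\nu$ is a bounded continuous $(1,0)$-form, and the $\lambda_\nu$ are continuous, $0\leqslant\lambda_\nu\leqslant C$ and $\lambda_\nu\to0$ almost everywhere. Let $w_\nu,v_\nu$ be smooth $E$-valued $(n,0)$-forms with
\[
\dbar w_\nu=\bar\xi_\nu\wedge v_\nu, \qquad w_\nu\to w \text{ in } L^2_{\mathrm{loc}}, \qquad \|v_\nu\|_{\Phi_\nu}\to M<+\infty.
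\]
Then $\|w-H\|_\Phi\leqslant M$ for some holomorphic $H\in\Gamma(D,K_D\otimes E)$.
\end{lemma}

\begin{proof}
Let $N_\nu$ be the Hilbert space of $\dbar$-closed $(n,1)$-forms with finite $\Phi_\nu$-norm. For large $\nu$ it contains $\dbar w_\nu$. By Theorem \ref{Thm:BKN} and the Hahn--Banach theorem, there are forms $u_\nu,r_\nu$ with $\|u_\nu\|_{\Phi_\nu}^2+\|r_\nu\|_{\Phi_\nu}^2\leqslant\|v_\nu\|_{\Phi_\nu}^2$ and
\[
(\dbar w_\nu,\beta)_{\Phi_\nu}=(u_\nu,\dbar^*\beta)_{\Phi_\nu}+(r_\nu,\sqrt{\lambda_\nu}\,\beta)_{\Phi_\nu},
\qquad \beta\in N_\nu\cap\Dom\dbar^*.
\]
Let $\sigma_\nu$ be the orthogonal projection of $\sqrt{\lambda_\nu}\,r_\nu$ onto $N_\nu$. Since $\dbar^*$ vanishes on $N_\nu^\perp$, we get $\dbar(w_\nu-u_\nu)=\sigma_\nu$.

Along a subsequence, $u_\nu e^{-\Phi_\nu/2}$ and $\sigma_\nu e^{-\Phi_\nu/2}$ converge weakly in the unweighted $L^2$ spaces. Write the limits as $ue^{-\Phi/2}$ and $\sigma e^{-\Phi/2}$, so that $\|u\|_\Phi\leqslant M$ and $\|\sigma\|_\Phi<+\infty$. Since $e^{\Phi_\nu/2}\to e^{\Phi/2}$ boundedly, also $u_\nu\to u$ and $\sigma_\nu\to\sigma$ weakly. Hence $\dbar(w-u)=\sigma$. In particular $\sigma$ is $\dbar$-closed, and it lies in every $N_\nu$ because $\Phi_\nu\geqslant\Phi$.

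By dominated convergence, $\sigma e^{-\Phi_\nu/2}\to\sigma e^{-\Phi/2}$ in $L^2$ and $\|\sqrt{\lambda_\nu}\,\sigma\|_\Phi\to0$. Therefore
\[
\|\sigma\|_\Phi^2=\lim\,(\sigma_\nu,\sigma)_{\Phi_\nu}=\lim\,(r_\nu,\sqrt{\lambda_\nu}\,\sigma)_{\Phi_\nu}=0,
\]
and $H:=w-u$ is holomorphic.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{Thm:XZ}. We extend $f$ by zero outside $\Omega_a$ and ignore the null set $\{\varphi+\psi=-\infty\}$. Fix a smooth psh exhaustion $\eta$ of $\Omega$, and let $D=D_k:=\{\eta<k\}$. By upper semi-continuity, $\max_{\overline D}\psi<0$.

Let $\kappa,p,q$ be real functions on $(-\infty,0)$ whose restrictions to $(-\infty,-a]$ and $[-a,0)$ are smooth. At $-a$, derivatives are taken from the right. We call $(\kappa,p,q)$ \textbf{admissible} if:
\begin{itemize}
\item[(i)] $\kappa$ is of class $C^1$, $\kappa'>0$, $\kappa''>0$, and $q=0$ on $[-a,0)$;
\item[(ii)] $\kappa'+\kappa''=O(e^t)$ and $|p'|+|q'|=O(\kappa'')$ as $t\to-\infty$.
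\end{itemize}
For every $\eps>0$, the bounds in (ii) then hold on all of $(-\infty,-\eps]$, and $\kappa,p,q$ are bounded there.

\begin{proposition}[H\"ormander's estimate] \label{Prop:Hormander}
Let $(\kappa,p,q)$ be admissible, and let $F\in\Gamma(D,K_\Omega\otimes E)$ be holomorphic with $\|F\|_\varphi<+\infty$. Put
\[
\Phi:=\varphi+\psi+\kappa(\psi), \qquad w:=p(\psi)F+q(\psi)f, \qquad \dot w:=p'(\psi)F+q'(\psi)f.
\]
Then there is a holomorphic $H\in\Gamma(D,K_\Omega\otimes E)$ with
\[
\|w-H\|_\Phi^2\leqslant\int_D\frac{|\dot w|^2}{\kappa''(\psi)}\,e^{-\Phi}<+\infty.
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{Lemma:Limit} with the K\"ahler metric $\hat\omega:=\omega+\ddbar\tau\geqslant\omega$, where $\tau:=-\log(k-\eta)$. It is complete, since $\tau$ exhausts $D$ and $|\pd\tau|_{\hat\omega}\leqslant1$.

Theorem \ref{Thm:Smoothing} gives smooth $\varphi_\nu\searrow\varphi$ and $\psi_\nu\searrow\psi$, with a common loss $\lambda_\nu$. By compactness, there is an $\eps>0$ such that $\psi_\nu+1/\nu<-\eps$ on $\overline D$ for all large $\nu$. Choose a smooth $\theta_\nu\geqslant0$ of integral $1$ with compact support in $(0,1/\nu)$. Put
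\[
\kappa_\nu(t):=\int\kappa(t+s)\theta_\nu(s)\,ds,
\]
and define $p_\nu,q_\nu$ in the same way. Since $\kappa',p,q$ are locally Lipschitz, $\kappa_\nu'',p_\nu',q_\nu'$ are the corresponding averages of $\kappa'',p',q'$. So the bounds in (ii) hold for $(\kappa_\nu,p_\nu,q_\nu)$ on $\psi_\nu(\overline D)$, uniformly in $\nu$. Set
\begin{align*}
\Phi_\nu&:=\varphi_\nu+\psi_\nu+\kappa_\nu(\psi_\nu), & w_\nu&:=p_\nu(\psi_\nu)F+q_\nu(\psi_\nu)f,\\
\xi_\nu&:=\sqrt{\kappa_\nu''(\psi_\nu)}\,\pd\psi_\nu, & v_\nu&:=\frac{p_\nu'(\psi_\nu)F+q_\nu'(\psi_\nu)f}{\sqrt{\kappa_\nu''(\psi_\nu)}}.
\end{align*}
Then $\Phi\leqslant\Phi_\nu\leqslant C$, and each $\xi_\nu$ is bounded. The support of $q_\nu(\psi_\nu)$ lies in $\{\psi_\nu<-a\}\subset\Omega_a$. Hence $w_\nu$ and $v_\nu$ are smooth on $D$, and $\dbar w_\nu=\bar\xi_\nu\wedge v_\nu$. As $\gamma\geqslant0$ and $0\leqslant\kappa_\nu'(\psi_\nu)\leqslant C$,
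\begin{align*}
\ddbar\Phi_\nu&=\ddbar\varphi_\nu+(1+\kappa_\nu'(\psi_\nu))\ddbar\psi_\nu+\sqrt{-1}\xi_\nu\wedge\bar\xi_\nu\\
&\geqslant\rho+\gamma+\sqrt{-1}\xi_\nu\wedge\bar\xi_\nu-(2+C)\lambda_\nu\hat\omega.
\end{align*}

All the averages are taken to the right of $\psi_\nu\geqslant\psi$, and $\kappa'',p',q'$ are right continuous. So $\Phi_\nu\to\Phi$, $w_\nu\to w$ and $v_\nu\to\dot w/\sqrt{\kappa''(\psi)}$ almost everywhere, also on the level set $\{\psi=-a\}$. Finally, by (ii) and $\varphi_\nu\geqslant\varphi$,
\[
|w_\nu|\leqslant C'(|F|+|f|), \qquad |v_\nu|^2e^{-\Phi_\nu}\leqslant C'(|F|^2+|f|^2)e^{-\varphi}.
\]
Dominated convergence now gives the remaining hypotheses of Lemma \ref{Lemma:Limit}, with $M^2=\int_D|\dot w|^2e^{-\Phi}/\kappa''(\psi)$.
\end{proof}

\section{An Optimal \texorpdfstring{$L^2$}{L2} Extension Theorem with a Remainder Term} \label{Sec:Main}

Put $b:=e^a-1$, so that $b>a$. We define
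\[
S(t):=\begin{cases} a-be^t & (t<-a)\\ e^t-1-t & (-a\leqslant t<0)\end{cases}
\]
and
\begin{equation} \label{Eq:Triple}
\kappa:=-\log S, \qquad p:=\frac{1-e^t}{S}, \qquad q:=-\frac{(1-e^{t+a})_+}{S}.
\end{equation}
The two branches of $S$ agree to first order at $-a$. Moreover, $S$ is positive and $S'<0$.

\begin{lemma} \label{Lemma:Identity}
The triple \eqref{Eq:Triple} is admissible. For vectors $F,f$ in a Hermitian space, put $w=p(t)F+q(t)f$ and $\dot w=p'(t)F+q'(t)f$. Then
\[
\Big(|w|^2-\frac{|\dot w|^2}{\kappa''}\Big)e^{-t-\kappa}=
\begin{cases}
|F|^2 & (t\geqslant-a),\\[2pt]
|F|^2-e^a|f|^2+\Big(\dfrac{e^{-t}}{a}-\dfrac{e^a}{b}\Big)|F-f|^2 & (t<-a).
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $t\geqslant-a$. Then $S^2\kappa''=(S')^2-SS''=e^t(e^{-t}-1+t)>0$. We have $w=\kappa'F$ and $\dot w=\kappa''F$, so the left hand side is
\[
e^{-t}S\big((\kappa')^2-\kappa''\big)|F|^2=e^{-t}S''|F|^2=|F|^2.
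\]

Let $t<-a$, and put $X:=F-f$ and $Y:=e^af-F$. Then
\[
\kappa'=\frac{be^t}{S}, \qquad \kappa''=\frac{abe^t}{S^2}, \qquad
w=\frac{X+e^tY}{S}, \qquad \dot w=\frac{e^t(bX+aY)}{S^2}.
\]
These formulas complete the check of (i) and (ii). The mixed terms cancel in
\[
S^2\Big(|w|^2-\frac{|\dot w|^2}{\kappa''}\Big)=|X+e^tY|^2-\frac{e^t}{ab}|bX+aY|^2
=S\Big(\frac{|X|^2}{a}-\frac{e^t|Y|^2}{b}\Big).
\]
Multiply by $e^{-t}/S$ and substitute $|Y|^2=e^a|X|^2+b\,(e^a|f|^2-|F|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
{\itshape\underline{Step 1.}} We construct the extension on $D=D_k$. Put
\[
\chi:=-\frac qp=\frac{(1-e^{t+a})_+}{1-e^t}, \qquad
e^{-\Psi}:=(e^{-\psi}-1)e^{-\varphi}=p(\psi)e^{-\Phi},
\]
where $\Phi=\varphi+\psi+\kappa(\psi)$. On $D$, the weights $\Psi$, $\Phi$ and $\varphi+\psi$ differ by bounded functions, so they define the same space $L^2$ of $E$-valued $(n,0)$-forms. Its holomorphic elements form a closed subspace $\calH$, because these weights are bounded above.

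Proposition \ref{Prop:Hormander}, applied to the zero section, gives a holomorphic $H_0$ with $q(\psi)f-H_0\in L^2$. Since $aq+\chi=O(e^t)$ as $t\to-\infty$,
\[
-aH_0-\chi(\psi)f=a\big(q(\psi)f-H_0\big)-(aq+\chi)(\psi)f\in L^2.
\]
Subtract from this form its orthogonal projection onto $\calH$ with respect to $(\cdot,\cdot)_\Psi$. We obtain a holomorphic section $F$ on $D$ such that $F-\chi(\psi)f\in L^2$ and
\begin{equation} \label{Eq:Orth}
(F-\chi(\psi)f,H)_\Psi=0 \quad\text{for all } H\in\calH.
\end{equation}
Since $\psi<0$ and $0\leqslant\chi\leqslant1$, we also have $\|F\|_\varphi<+\infty$.

{\itshape\underline{Step 2.}} We estimate $F$. Let
\[
w:=p(\psi)F+q(\psi)f=p(\psi)\big(F-\chi(\psi)f\big)\in L^2.
\]
By \eqref{Eq:Orth}, $w$ is orthogonal to $\calH$ with respect to $(\cdot,\cdot)_\Phi$. The section $H$ given by Proposition \ref{Prop:Hormander} belongs to $\calH$, since $w$ and $w-H$ lie in $L^2$. Hence
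\[
\int_D|w|^2e^{-\Phi}\leqslant\|w-H\|_\Phi^2\leqslant\int_D\frac{|\dot w|^2}{\kappa''(\psi)}\,e^{-\Phi}<+\infty.
\]
By Lemma \ref{Lemma:Identity} with $t=\psi$, the inequality between the outer integrals reads
\[
\int_D|F|^2e^{-\varphi}+\int_{D\cap\Omega_a}\Big(\frac{e^{-\psi}}{a}-\frac{e^a}{b}\Big)|F-f|^2e^{-\varphi}
\leqslant e^a\int_{D\cap\Omega_a}|f|^2e^{-\varphi}.
\]
On $\Omega_a$ we have $e^a<e^{-\psi}$, so the bracket is at least $c_ae^{-\psi}$.

{\itshape\underline{Step 3.}} We let $k\to+\infty$. The sections $F_k$ constructed on $D_k$ satisfy
\[
\int_{D_k}|F_k|^2e^{-\varphi}+c_a\int_{D_k\cap\Omega_a}|F_k-f|^2e^{-\varphi-\psi}
\leqslant e^a\int_{\Omega_a}|f|^2e^{-\varphi}.
\]
Since $\varphi$ is locally bounded above, Montel's theorem gives a subsequence converging locally uniformly to a holomorphic section $F$ on $\Omega$. Fatou's lemma yields \eqref{Eq:Main}.
\end{proof}

\begin{remark}
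The function $S$ is dictated by the extremal example. On the unit disc, take $\varphi=0$, $\psi=\log|z|^2$ and $F=f=dz$; then \eqref{Eq:Opt} is an equality. For any weight $\kappa=-\log S$ and $w=\kappa'F$, the left hand side in Lemma \ref{Lemma:Identity} is $e^{-t}S''|F|^2$. For this to reproduce \eqref{Eq:Opt}, we want $e^{-t}S''$ to be $1$ for $t>-a$ and $1-e^a$ for $t<-a$. The solution with $S(0)=S'(0)=0$ is our $S$.
\end{remark}

\section{Application: The Case of Equality} \label{Sec:Equality}

When the minimal $L^2$ integrals degenerate to linearity, the minimal extensions on different sublevel sets are restrictions of one another; see \cite[Remark 5.3]{XZ} and \cite{GM}. This fact is used in \cite{XZ} for the equality part of Suita's conjecture. The remainder term in \eqref{Eq:Main} gives a quantitative statement of the same kind at a single level.

\begin{corollary}
In the setting of Theorem \ref{Thm:XZ}, let $F_*$ minimize $\int_\Omega|F|^2e^{-\varphi}$ among the holomorphic sections satisfying \eqref{Eq:Ideal}, and put
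\[
\Delta:=e^a\int_{\Omega_a}|f|^2e^{-\varphi}-\int_\Omega|F_*|^2e^{-\varphi}.
\]
Then
\[
\int_{\Omega_a}|F_*-f|^2e^{-\varphi}\leqslant\Big(1+\frac{1}{c_ae^a}\Big)\Delta.
\]
In particular, if $F_*$ gives equality in \eqref{Eq:Opt}, then $f=F_*|_{\Omega_a}$.
\end{corollary}

\begin{proof}
Take $F$ from Theorem \ref{Thm:Main}, and define $A,B\geqslant0$ by
\[
A^2=\int_\Omega|F-F_*|^2e^{-\varphi}, \qquad B^2=\int_{\Omega_a}|F-f|^2e^{-\varphi}.
\]
The sections satisfying \eqref{Eq:Ideal} form an affine space, so minimality gives $F-F_*\perp F_*$. Since $e^{-\psi}>e^a$ on $\Omega_a$, \eqref{Eq:Main} implies $A^2+c_ae^aB^2\leqslant\Delta$. The integral to be estimated is at most $(A+B)^2$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\end{document}
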